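# Probing Is Provably Harder than Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

We study edge-weighted online bipartite matching with known i.i.d. arrivals, where the edges of an arriving vertex must be probed subject to a constraint and to commitment. Borodin, MacRury and Rakheja matched in this model the best guarantees then known for the classical problem, in which no probing is needed. They asked whether the two settings provably differ, and whether their guarantees survive against a non-committal benchmark. We answer both questions. Let $\alpha\approx0.70042$ be the competitive ratio of Feldman and Molina, the best known for the classical problem. We prove the following.

1. The classical problem admits a competitive ratio strictly greater than $\alpha$.
2. With patience constraints, no ratio greater than $\alpha$ is possible. Hence probing is strictly harder than classical matching.
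3. With intersections of two partition matroids as probing constraints, the optimal ratio is strictly less than $\alpha$.
4. Against the non-committal benchmark, with downward-closed constraints, no algorithm is $0.469$-competitive for adversarial order or $0.63$-competitive for i.i.d. arrivals. Thus neither $1/2$ nor $1-1/e$ is attainable.

The gaps in the first and third results are small, and we do not compute them.

## 1 Introduction

In many matching markets, a proposed pair is only known to be compatible with some probability. Finding out takes a test, tests are limited, and a successful test is binding. Chen et al. [9] modelled this by probing with commitment, with a patience value limiting the number of probes at each vertex. Bansal et al. [2] introduced the online bipartite version with known i.i.d. arrivals. Its competitive ratio was later improved to $0.46$ by Brubach et al. [8].

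Borodin, MacRury and Rakheja [3] allowed arbitrary downward-closed probing constraints and non-identical distributions. They obtained the ratios $1/2$ for adversarial order and $1-1/e$ for random order; see [7] for related independent work. They also obtained $1/e$ for the secretary version [4]. Each ratio equalled the best known one for the corresponding classical problem. This led them to ask whether probing is provably different from classical online matching.

Such a question can only be settled once the classical problem is understood precisely, and for i.i.d. arrivals this happened recently. Yan [13, 14] surpassed $1-1/e$ for edge weights and reached $0.662$. Huang, Shu and Yan [12] proved an upper bound of $0.703$. Dütting, Feldman and Molina [10] settled the unweighted problem through an exact formula for the expected offline optimum. Building on that formula, Afshinmehr and Ashuri [1] placed the edge-weighted ratio between $0.7002$ and $0.70147$. Feldman and Molina [11] placed it between $\alpha\approx0.70042$ and approximately $0.70131$, leaving open whether $\alpha$ is optimal.

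We show that $\alpha$ separates the two settings: it can be beaten without probing, and it cannot be beaten with patience constraints. We then show that the choice of benchmark matters as well.

## 2 Preliminaries and Our Results

An **instance** has offline vertices $U$ and a finite set $B$ of types. Vertices of type $b$ arrive during a unit time interval as a Poisson process of rate $\lambda_b$. The edge from such a vertex to $j\in U$ has weight $w_{jb}\ge0$ and is **active** independently with probability $p_{jb}$. Its state is revealed by a **probe**. The set of neighbours probed by the vertex must lie in a downward-closed family $\mathcal C_b$. A **patience constraint** bounds the size of this set.

An **online algorithm** knows the instance and handles each vertex when it arrives. It respects **commitment**: it accepts or discards an active edge before probing again. The **adaptive benchmark** sees all arrivals in advance and may probe in any order, subject to the same constraints and to commitment. Its expected value is $\mathrm{OPT}$. The **non-committal benchmark** also probes adaptively under the constraints, but chooses its matching among the probed active edges at the end.

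An instance is **classical** if all $p_{jb}\in\{0,1\}$ and all patience values are one. In that case $\mathrm{OPT}$ is the expected weight of a maximum weight matching. Let $c_{\rm cl}$, $c_{\rm pat}$ and $c_{\rm dc}$ be the optimal competitive ratios against the adaptive benchmark for classical instances, patience constraints and downward-closed constraints. By inclusion, $c_{\rm dc}\le c_{\rm pat}\le c_{\rm cl}$.

Our results carry over to $N$ i.i.d. arrivals as $N\to\infty$. For classical instances this is [11, Corollary 1.5]. For upper bounds, the discretization in its proof applies unchanged. Split time into $N$ intervals and keep the first arrival in each, using an isolated vertex for an empty interval. This cannot help an online algorithm, and both benchmarks converge to their Poisson values.

Throughout, $t$ denotes the **time remaining**, so $t$ runs from $1$ down to $0$. For a function $Y$ and $q\in(0,1]$, put $I^Y_q(t)=\int_0^t\min\{1,Y(s)/q\}\,ds$. Feldman and Molina [11, Section 3] show that there is a unique pair $(\alpha,S)$ with
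$$S(t)=1-\int_0^1\big(\alpha-I^S_q(t)\big)^+dq,\qquad\int_0^1S(t)\,dt=\alpha. \tag{2.1}$$
They prove $c_{\rm cl}\ge\alpha$ and evaluate $\alpha\approx0.70042$. We only use $0.7<\alpha<0.71$.

**Theorem 2.1.** $c_{\rm cl}>\alpha$.

*Remark.* The algorithm flips one biased coin, independently of the instance, to choose between two policies. Each policy solves a transportation problem at every arrival. By the upper bound in [11], the improvement is less than $10^{-3}$.

**Theorem 2.2.** $c_{\rm pat}\le\alpha$, even when all edge probabilities are arbitrarily small.

**Corollary 2.3.** $c_{\rm pat}<c_{\rm cl}$. The model of Bansal et al. is strictly harder than classical online stochastic matching.

**Theorem 2.4.** $c_{\rm dc}<\alpha$, even when every probing constraint is the intersection of two partition matroids.

*Remark.* To our knowledge, the best previous upper bound for either probing model was the classical one. Theorems 2.2 and 2.4 also apply to the random order model of [3], which contains i.i.d. arrivals.

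**Theorem 2.5.** With downward-closed constraints, against the non-committal benchmark:

1. no online algorithm is $0.469$-competitive when independent vertices from known distributions arrive in adversarial order;
2. no online algorithm is $0.63$-competitive for Poisson arrivals.

*Remark.* Hence neither guarantee of [3] extends to this benchmark. The two offline benchmarks were already known to differ, with a ratio of about $0.856$ on a single online vertex [5]. That gap alone rules out neither $1/2$ nor $1-1/e$.

### 2.1 An Overview of Our Techniques

The analysis in [11] divides the offline solution into classes $q\in(0,1]$. When a fraction $y$ of the offline vertices is available, class $q$ can be served at a fraction $\min\{1,y/q\}$ of its offline rate. A vertex that may probe any $qn$ out of $n$ unlikely edges attains exactly this rate. This gives Theorem 2.2.

A classical vertex cannot behave in this way. If it has essentially one useful neighbour, the analysis leaves it idle early on, while that neighbour is still free. If it has two, the analysis leaves it idle later, while one of them is still free. Lemma 4.1 turns this dichotomy into an inequality: the policy of [11] gains whenever one range of classes is heavier than another. Lemma 4.2 gives a second policy that gains otherwise.

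For Theorem 2.4, we create two kinds of probes that cannot profitably be applied to the same offline vertex at the same time. The benchmark knows which offline vertices will receive a certain private arrival, and it uses this to divide the vertices between the two kinds. An online algorithm has to use both kinds on its shrinking set of free vertices.

## 3 Schedules for Classical Instances

This section recasts the tools of [10, 11] in the form we need. Write $I_q=I^S_q$ and $q_0=1-\alpha$. Since $I_q(1)\ge I_1(1)=\alpha$, we may define $T(q)$ by $I_q(T(q))=\alpha$. Equation (2.1) gives $S(0)=q_0$, $S(1)=1$ and, almost everywhere,
$$S'(t)=\int_0^1a^*(t,q)\,dq,\qquad\text{where }a^*(t,q)=\mathbf 1[t<T(q)]\min\{1,S(t)/q\}.$$
In particular $S$ is strictly increasing. The function $T$ is continuous, equals $\alpha$ on $(0,q_0]$, and then increases strictly to $T(1)=1$. Thus $\{q:T(q)>t\}=(\kappa(t),1]$, where $\kappa=0$ on $[0,\alpha)$ and $\kappa=T^{-1}$ on $[\alpha,1]$. Since $1-S(t)\le(1-t)(1-\kappa(t))$, we have
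$$\kappa(t)<S(t)\qquad(0<t<1).\tag{3.1}$$

Fix a classical instance, giving weight zero to missing edges. For $z\in\mathbb R_+^U$, let
$$\mathrm{LP}(z)=\max\Big\{\sum_{j,b}w_{jb}f_{jb}\ :\ f\ge0,\ \sum_jf_{jb}\le\lambda_b,\ \sum_bf_{jb}\le z_j\Big\}.$$
Let $f(z)$ be the optimizer obtained by lexicographic tie-breaking. We use two known facts.

- If the $Z_j$ are independent exponential variables of mean one, then $\mathrm{OPT}=\mathbb E\,\mathrm{LP}(Z)$ [10, Theorem H.1].
- With the other capacities fixed, each $f_{jb}(z)$ is nondecreasing in $z_j$ [11, Lemma 3.1].

Assign the unused capacity of $j$ to a private **dummy type** of weight zero and unlimited supply. Once the constraint at $j$ is slack, raising $z_j$ does not change the optimizer. So the dummy flow is also nondecreasing in $z_j$, and the flows into $j$ now sum to $z_j$.

Write $Z_j=-\ln R_j$, where the $R_j$ are independent and uniform on $(0,1)$. Differentiating in $z_j$ gives densities $\rho_{jb}(q)\ge0$, which depend only on $q$ and $R_{-j}$, such that $\sum_b\rho_{jb}(q)=1$ and
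$$f_{jb}:=f_{jb}(Z)=\int_{R_j}^1\rho_{jb}(q)\,\frac{dq}q.$$
For $Q\subseteq(0,1]$, let $f^Q_{jb}$ be this integral restricted to $Q$. Define the **profile** $W(q)=\mathbb E\sum_{j,b}w_{jb}\rho_{jb}(q)$. Since $\mathbb P[R_j<q]=q$,
$$\mathbb E\sum_{j,b}w_{jb}f^Q_{jb}=\int_QW,\qquad\mathrm{OPT}=\int_0^1W.\tag{3.2}$$

A **schedule** is a function $a(t,q)$ with $0\le a(t,q)\le\min\{1,Y(t)/q\}$, where $Y(t)=1-\int_t^1\!\int_0^1a(s,q)\,dq\,ds$ and $Y(0)>0$. Put $h(t)=\int_0^1a(t,q)\,dq/Y(t)$. The **policy** of the schedule maintains a set $A$ of available vertices, initially $U$.

1. At time $t$, let $\hat f$ be an optimal solution of $\mathrm{LP}(h(t)\mathbf 1_A)$.
2. Match an arrival of type $b$ to $j$ with probability $\hat f_{jb}/\lambda_b$, and remove $j$ from $A$.
3. Also discard each $j\in A$ at rate $h(t)-\sum_b\hat f_{jb}$.

Every available vertex leaves at rate $h(t)$, whatever the state. So at time $t$, each vertex is available independently with probability $Y(t)$. The policy of [11] is the policy of $a^*$.

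**Lemma 3.1.** At time $t$, the policy earns expected reward at rate at least $\int_0^1a(t,q)W(q)\,dq$.

*Proof.* Realize $A$ as $\{j:R_j<Y(t)\}$, and consider the flow
$$x_{jb}=\mathbf 1[j\in A]\int_{R_j}^1\frac{a(t,q)}{\min\{1,Y(t)/q\}}\,\rho_{jb}(q)\,\frac{dq}q\ \le\ f_{jb}.\tag{3.3}$$
Given $A$, the $R_j$ are independent, and $R_j$ is uniform on $(0,Y(t))$ for $j\in A$. Therefore
$$\mathbb E\Big[\sum_bx_{jb}\,\Big|\,A\Big]=h(t)\,\mathbf 1[j\in A].\tag{3.4}$$
After deleting dummy flows, $\mathbb E[x\mid A]$ is thus feasible for $\mathrm{LP}(h(t)\mathbf 1_A)$. Its expected value is $\int a(t,q)W(q)\,dq$. ∎

Let $\sigma(t)\ge0$ be the slack in Lemma 3.1 for the schedule $a^*$. Since $\int_0^1a^*(t,q)\,dt=\alpha$ for every $q$, the policy of $a^*$ earns exactly
$$\alpha\,\mathrm{OPT}+\int_0^1\sigma(t)\,dt.\tag{3.5}$$

## 4 Proving Theorem 2.1

Choose $t_0\in(\alpha,1)$ with $\kappa(t_0)>S(1/2)$. By (3.1), we can choose two closed intervals $Q_-$ and $Q_+$ of equal positive length inside $(\kappa(t_0),S(t_0))$, with $\max Q_-<\min Q_+$. By continuity, there are $\gamma\in(0,1)$ and an interval $J$ around $t_0$ such that, for all $t\in J$,
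$$S(1/2)+\gamma\le\kappa(t)<\min Q_-,\qquad\max Q_+\le S(t)-\gamma.$$
None of these choices depends on the instance. Define
$$D=\int_{Q_+}W-\int_{Q_-}W.$$

**Lemma 4.1.** There is an absolute constant $c>0$ such that the policy of $a^*$ earns at least $\alpha\,\mathrm{OPT}+cD$.

**Lemma 4.2.** There are absolute constants $\eta,\theta>0$ and a fixed schedule whose policy earns at least $(\alpha+\eta)\mathrm{OPT}-\theta D$.

Run the first policy with probability $\theta/(\theta+c)$, and the second otherwise. The terms in $D$ cancel, so the competitive ratio is at least $\alpha+\eta c/(\theta+c)$. This proves Theorem 2.1, given the lemmas.

### 4.1 Proving Lemma 4.1

Fix an early time $t\in J$ and a late time $t'\in[0,1/2]$. We show that
$$D\le C\,(\sigma(t)+\sigma(t'))\tag{4.1}$$
for an absolute constant $C$. Averaging over $t$ and $t'$ and applying (3.5) then proves the lemma.

Write $y=S(t)$, $\kappa=\kappa(t)$ and $y'=S(t')$, so that $q_0\le y'\le\kappa-\gamma$. Let $A=\{j:R_j<y\}$ and $A'=\{j:R_j<y'\}\subseteq A$. The flows (3.3) at the two times are
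$$x_{jb}=\mathbf 1[j\in A]\,f^{(\kappa,1]}_{jb},\qquad x'_{jb}=\mathbf 1[j\in A']\,f_{jb}.$$
Let $\pi_j\ge0$, for $j\in A$, be optimal dual prices for $\mathrm{LP}(h(t)\mathbf 1_A)$, chosen as functions of $A$. Define
$$v_b=\max_{j\in A}(w_{jb}-\pi_j)^+,\qquad e_{jb}=v_b-(w_{jb}-\pi_j)\ge0,\qquad s_b=\lambda_b-\sum_jx_{jb}\ge0.$$
Here $v_b=0$ if $A$ is empty. For a dummy type $v_b=0$, and we read $v_bs_b$ as zero. Duality gives $\mathrm{LP}(h(t)\mathbf 1_A)=h(t)\sum_{j\in A}\pi_j+\sum_b\lambda_bv_b$. Together with (3.4), this yields
$$\sigma:=\sigma(t)=\mathbb E\sum_bv_bs_b+\mathbb E\sum_{j,b}e_{jb}x_{jb}.\tag{4.2}$$
Define $\pi'_j$, $v'_b$, $e'_{jb}$, $s'_b$ and $\sigma'$ in the same way at time $t'$.

**Step 1: prices hardly rise.** Let $\Pi=\mathbb E\sum_{j\in A'}(\pi'_j-\pi_j)^+$ and $Q=(y',\kappa]$. For $j\in A'$ and any type $b$ adjacent to $j$,
$$(\pi'_j-\pi_j)^+\le(\pi'_j-w_{jb})^++(w_{jb}-\pi_j)^+\le e'_{jb}+v_b.$$
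For $j\in A'$ we also have $\sum_bf^Q_{jb}=\ln(\kappa/y')\ge\gamma$ and $f^Q_{jb}\le x'_{jb}$. Moreover $\sum_{j\in A'}f^Q_{jb}\le s_b$, because $x+f^Q\le f$. Multiply the last display by $f^Q_{jb}$, sum, and apply (4.2) at both times. We obtain
$$\gamma\,\Pi\le\sigma+\sigma'.\tag{4.3}$$

**Step 2: a type served by one vertex rarely uses $Q_+$.** Fix a non-dummy type $b$ and condition on a nonempty $A$. Put
$$\mu_j=\frac{\mathbb E[x_{jb}\mid A]}{\lambda_b},\qquad\mu_0=1-\sum_{j\in A}\mu_j=\frac{\mathbb E[s_b\mid A]}{\lambda_b},\qquad\nu_b=\sum_j\frac{\mathbb E[f^{Q_+}_{jb}\mid A]}{\lambda_b}.$$
Let $j\in A$ maximize $\mu_j$. Since $f^{Q_+}\le x$, the other vertices contribute at most $1-\mu_j$ to $\nu_b$.

The quantity $m=\int_{Q_+}\rho_{jb}(q)\,dq/q$ bounds $f^{Q_+}_{jb}$ and does not depend on $R_j$. If $R_j\in(y-\gamma,y)$, then
$$x_{jb}+m\le\int_\kappa^1\rho_{jb}(q)\,\frac{dq}q\le\lambda_b.$$
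This event has conditional probability at least $\gamma$, and $x_{jb}\le\lambda_b$ always. Hence $\lambda_b(1-\mu_j)\ge\gamma\,\mathbb E[m\mid A]$, and so $\nu_b\le(2/\gamma)(1-\mu_j)$.

Now define $\xi_b=\sum\mu_k\mu_l$, summed over ordered pairs of distinct $k,l\in A$. Then $1-\mu_j\le1-\sum_{k\in A}\mu_k^2\le2\mu_0+\xi_b$. Therefore
$$\nu_b\le\frac2\gamma\,(2\mu_0+\xi_b).\tag{4.4}$$

**Step 3: a type served by two vertices creates slack.** Keep $b$ and $A$ fixed, and take distinct $j,k\in A$. Let $F$ be the event that both lie in $A'$, and $F^*$ the event that at least one does. Since $\mathbb P[F\mid A]\ge q_0^2>1/12$,
$$\frac{\lambda_b}{12}\le\mathbb E[s_b\mid A]+\sum_{l\in A}\mathbb E[\mathbf 1_Fx_{lb}\mid A].\tag{4.5}$$

For $l\in A$, let $m_l=\int_\kappa^1\rho_{lb}(q)\,dq/q\ge x_{lb}$, and let $F_l$ be the event $\{j,k\}\setminus\{l\}\subseteq A'$. Then $F\subseteq F_l\subseteq F^*$, and neither $F_l$ nor $m_l$ depends on $R_l$. The event $R_l\in(y',\kappa)$ has conditional probability at least $\gamma$. It implies both $l\notin A'$ and $f_{lb}\ge m_l$. Hence
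$$\mathbb E[\mathbf 1_Fx_{lb}\mid A]\le\mathbb E[\mathbf 1_{F_l}m_l\mid A]\le\gamma^{-1}\,\mathbb E\big[\mathbf 1_{F^*}\mathbf 1[l\notin A']\,f_{lb}\mid A\big].$$
Since $\sum_{l\notin A'}f_{lb}\le s'_b$, the sum in (4.5) is at most $\gamma^{-1}\mathbb E[\mathbf 1_{F^*}s'_b\mid A]$.

Put $u_j=e_{jb}+\mathbf 1[j\in A'](\pi'_j-\pi_j)^+$. If $j\in A'$, then
$$v_b=e_{jb}+(w_{jb}-\pi'_j)+(\pi'_j-\pi_j)\le v'_b+u_j.$$
So $v_b\le v'_b+u_j+u_k$ on $F^*$. Multiplying (4.5) by $v_b$ and using $s'_b\le\lambda_b$ gives
$$\frac{\lambda_bv_b}{12}\le\mathbb E[v_bs_b\mid A]+\gamma^{-1}\,\mathbb E\big[v'_bs'_b+\lambda_b(u_j+u_k)\mid A\big].$$

Multiply by $\mu_j\mu_k$, sum over distinct $j,k$ and over $b$, and take expectations. The terms $\lambda_b\mu_je_{jb}$ have total expectation at most $\sigma$, by (4.2). For each $j$, the sum of $\lambda_b\mu_j$ over $b$ is at most $h(t)\le1/q_0<4$, by (3.4). Thus
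$$\frac1{12}\,\mathbb E\sum_b\lambda_bv_b\xi_b\le\sigma+\gamma^{-1}(\sigma'+2\sigma+8\Pi).\tag{4.6}$$

**Step 4: conclusion.** Both $Q_+$ and $Q_-$ lie in $(\kappa,y)$. Hence $f^{Q_\pm}\le x$ and
$$\mathbb E\Big[\sum_bf^{Q_\pm}_{jb}\,\Big|\,A\Big]=\mathbf 1[j\in A]\,\frac{|Q_\pm|}y.$$
The two intervals have equal length, so subtracting prices does not change the expression for $D$ given by (3.2):
$$D=\mathbb E\sum_{j\in A}\sum_b(w_{jb}-\pi_j)\big(f^{Q_+}_{jb}-f^{Q_-}_{jb}\big)\le\mathbb E\sum_b\lambda_bv_b\nu_b+\mathbb E\sum_{j,b}e_{jb}x_{jb}.$$
The last term is at most $\sigma$, and so is $\mathbb E\sum_b\lambda_bv_b\mu_0=\mathbb E\sum_bv_bs_b$. Now (4.3), (4.4) and (4.6) give (4.1). ∎

### 4.2 Proving Lemma 4.2

By Lemma 3.1, it suffices to find a schedule with $\int_0^1a(t,q)\,dt=\tau_0(q)+\eta$ for all $q$, where
$$\tau_0=\alpha-\theta\,\mathbf 1_{Q_+}+\theta\,\mathbf 1_{Q_-}.$$

For a target $\tau:(0,1]\to[0,0.9]$ and a continuous $Y:[0,1]\to[0.1,1]$, define
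$$\Phi_\tau(Y)(t)=1-\int_0^1\big(\tau(q)-I^Y_q(t)\big)^+dq.$$
This map is monotone in $Y$, and $|\Phi_\tau(Y)-\Phi_\tau(\tilde Y)|(t)\le10\int_0^t|Y-\tilde Y|$. So its iterates converge to a unique fixed point $Y_\tau$. By Gronwall's inequality, $Y_\tau$ depends continuously on $\tau$ in the uniform norm.

Suppose that $I_q^{Y_\tau}(1)\ge\tau(q)$ for all $q$. Then $Y_\tau(1)=1$, and
$$a(t,q)=\mathbf 1[I^{Y_\tau}_q(t)<\tau(q)]\,\min\{1,Y_\tau(t)/q\}$$
is a schedule with totals $\tau$. It therefore suffices to verify this condition for $\tau_0$ with a uniform positive margin. By continuity it then holds for $\tau_0+\eta$ when $\eta$ is small.

For $s\le1/2$ we have $S(s)<\min Q_-$. We can thus choose $\theta\in(0,0.1)$ such that
$$I_{q'}(t)\ge I_q(t)+3\theta\qquad(q'\in Q_-,\ q\in Q_+,\ t\ge1/2).\tag{4.7}$$
By (2.1),
$$\Phi_{\tau_0}(S)(t)-S(t)=\int_{Q_+}\min\{\theta,(\alpha-I_q(t))^+\}\,dq-\int_{Q_-}\min\{\theta,(\alpha+\theta-I_{q'}(t))^+\}\,dq'.$$
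If $I_q(t)\le\alpha-\theta$ throughout $Q_+$, the first integral equals $\theta|Q_+|$ and is at least the second. Otherwise $t>\alpha-\theta>1/2$, and the second integral vanishes by (4.7). So the difference is always nonnegative. It is positive when $I_q(t)=\alpha-\theta/2$ for some $q\in Q_+$.

By monotonicity, $Y_{\tau_0}\ge\Phi_{\tau_0}(S)\ge S$, and $\int Y_{\tau_0}>\alpha$. For $q\notin Q_-$, this gives $I_q^{Y_{\tau_0}}(1)\ge\int Y_{\tau_0}>\alpha\ge\tau_0(q)$. For $q\in Q_-$, (4.7) gives $I_q^{Y_{\tau_0}}(1)\ge\alpha+3\theta$. Both margins are uniform. ∎

## 5 Proving Theorem 2.2

Call $r_{jb}=\lambda_bp_{jb}$ the **intensity** of an edge. From now on, $A$ is the set of unmatched offline vertices. For a function $\Psi(t,A)$, the **price** of $j\in A$ is $\Delta_j\Psi=\Psi(t,A)-\Psi(t,A\setminus\{j\})$. The **gain** of type $b$ is
$$\max_{C\in\mathcal C_b}\sum_{j\in C\cap A}r_{jb}\,(w_{jb}-\Delta_j\Psi)^+.$$

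**Lemma 5.1.** Let $\Psi$ be continuously differentiable in $t$, with $\Psi(0,\cdot)=0$. Suppose that the total gain of all types, minus $\partial_t\Psi$, is at most $k(t)$ for all $t$ and $A$. Then every online algorithm earns at most $\Psi(1,U)+\int_0^1k$.

*Proof.* Consider the reward collected so far plus $\Psi$. An arrival increases this by at most the sum of $(w_{jb}-\Delta_j\Psi)^+$ over its probed active edges to $A$. The probed set is feasible, and the state of an edge is independent of the decision to probe it. So the drift is at most $k(t)$. Now integrate over time. ∎

We choose prices by the method that Feldman and Molina use for their classical upper bound [11, Section 4.2]. Let $P(0)=0$ and
$$P'(t)=1+\int_{S(t)}^1\big(\omega(q)-P(t)\big)^+\frac{dq}q,\qquad\text{where }\omega(q)=P(T(q)).$$
By (3.1), only values $T(q)>t$ occur on the right. So this is a Volterra equation for $P(1)-P(t)$, running down from $t=1$. Picard iteration gives a continuously differentiable solution with $P'\ge1$. Put $\omega_0=\omega(q_0)=P(\alpha)$ and $\Omega=1+\int_0^1\omega$, and define
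$$H(t,y)=y+q_0(\omega_0-P(t))^++\int_{q_0}^1(\omega(q)-P(t))^+\min\{1,y/q\}\,dq.$$
The function $H$ is concave in $y$, and $\partial_yH(t,S(t))=P'(t)$. Hence
$$H(t,y)-P'(t)\,y=K(t)-G(t,y),\qquad G\ge0,\tag{5.1}$$
where $K(t)$ is the value of the left side at $y=S(t)$.

Since $\omega(q)>P(t)$ exactly when $t<T(q)$, we have $H(t,S(t))=S(t)+\int_0^1(\omega(q)-P(t))\,a^*(t,q)\,dq$. Integration by parts gives $P(1)-\int P'S=\int PS'$. Combining these,
$$P(1)+\int_0^1K=\int_0^1S+\int_0^1\!\!\int_0^1\omega(q)\,a^*(t,q)\,dq\,dt=\alpha\,\Omega.\tag{5.2}$$

**The instance.** Let $\delta=\alpha/L$ for a large integer $L$. A **standard group** has $n$ offline vertices and the following types, each adjacent to the whole group.

- For each $q\in\{q_0,q_0+\delta,\dots,1-\delta\}$, the **class** $q$ has patience $\lfloor qn\rfloor$, intensity $\delta/q$ and weight $\omega(q)$. As an exception, the **top class** $q=1-\delta$ has weight $1/\delta$.
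- The **flexible type** has patience $1$, intensity $q_0n$ and weight $\omega_0$.

Every type has rate $\Lambda$, so an edge of intensity $r$ has probability $r/\Lambda$. Below, $o(1)$ refers to letting $\Lambda\to\infty$, then $n\to\infty$, then $\delta\to0$.

**The online bound.** Take $\Psi=P(t)|A|$ and $y=|A|/n$. Class $q$ has gain at most $n\delta\min\{1,y/q\}(\omega(q)-P(t))^+$. The top class has gain at most $n(y+O(\delta))$, and the flexible type at most $nq_0(\omega_0-P(t))^+$. The total is at most $n(H(t,y)+o(1))$, uniformly in $t$ and $y$. By Lemma 5.1, (5.1) and (5.2), every online algorithm earns at most $n(\alpha\Omega+o(1))$.

**The offline bound.** Process the classes in decreasing order of $q$. Each arrival of class $q$ probes $\lfloor qn\rfloor$ unmatched vertices, stopping at its first success. The class stops after $\lfloor\delta n\rfloor$ matches. By induction, at least $qn$ vertices are unmatched throughout this stage, so these probes are available.

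Without the stopping rule, the number of successes would be Poisson with mean tending to $\delta\lfloor qn\rfloor/q$ as $\Lambda\to\infty$. So the class makes $\delta n(1-o(1))$ matches in expectation. Finally, the flexible type makes $q_0n(1-o(1))$ matches in the same way. Thus $\mathrm{OPT}\ge n(\Omega-o(1))$, which proves Theorem 2.2. ∎

## 6 Proving Theorem 2.4

Let $J_0=[0.1,0.6]$ and $J_1=[0.05,0.65]$. For $t\in J_1$ and all $q$, we have $\omega(q)-P(t)\ge1/20$. Hence $\partial_y^2H\le-1/20$ for $y\in(q_0,1)$. Also $S(t)\ge S(0.05)>q_0$, and $G$ is convex in $y$. So for some constant $c>0$,
$$G(t,y)\ge c\,(y-S(t))^2\qquad(t\in J_1,\ 0\le y\le1).\tag{6.1}$$
Fix $q_1,q_2$ with $S(0.65)<q_1<q_2<1$. Then fix $\varepsilon>0$ with
$$\varepsilon\le(q_2-q_1)/40,\qquad\varepsilon\le4c\,(q_1-S(0.65)).\tag{6.2}$$
We will choose a small $\varphi>0$, then a large $M$, and then $\delta,n,\Lambda$ as in Section 5. Terms $o(1)$ are for fixed $\varphi$ and $M$.

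### 6.1 The Instance

There is a **central** group $U_0$ of $n$ vertices. Each $j\in U_0$ has two **satellite** groups $U_j^+$ and $U_j^-$. A satellite is a standard group with all weights multiplied by $M/n$ and with its flexible type deleted. The central group is a standard group with the following changes.

1. Its flexible type has patience $\lfloor\varphi^2n\rfloor$ and intensity $q_0/\varphi^2$.
2. The classes with $1-\varphi-2\delta<q<1-\delta$ are deleted. Each $j\in U_0$ instead has a **private type** of rate $\varphi$, with a single edge, to $j$, of probability $1$ and weight $P(1)$.
3. A **bonus type** of rate $\Lambda$ is added. It is adjacent to $U_0$, with patience $\lfloor\varphi n\rfloor$, intensity $\delta$ and weight $\varepsilon/\delta$.
4. The bonus type and the classes $q\in[q_1,q_2]$ are **linked**. Let $L_1$ be the number of linked classes. Put $\beta_b=q_0$ for the bonus type and $\beta_b=q_0/L_1$ for each linked class. A linked type $b$ is also adjacent to every satellite vertex, with intensity $\beta_bn$ and weight $M\omega_0/n$.

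The patience of a linked type limits only its probes in $U_0$. In addition, for each $j\in U_0$, it may probe at most one vertex of $U_j^+\cup U_j^-$, and at most one vertex of $\{j\}\cup U_j^-$. This constraint is the intersection of two partition matroids. Informally, a linked type that probes $j$ must serve $U_j^+$ rather than $U_j^-$.

### 6.2 The Offline Bound

First run the classes of every satellite, and the top class of $U_0$, as in Section 5. Then **reserve** the unmatched central vertices whose private type has arrived, up to $\lfloor\varphi n\rfloor$ of them. This reserves $n(1-e^{-\varphi}-o(1))$ vertices in expectation. At least $(1-\delta-\varphi)n$ central vertices remain unmatched and unreserved. Run the remaining central classes on these vertices. Then run the central flexible type on them, stopping after $\lfloor(q_0-\varphi^2)n\rfloor$ matches.

The linked types make the following further probes.

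- Every arrival of a linked class probes an unmatched vertex of $U_j^-$ for each reserved $j$, and of $U_j^+$ for every other $j$. It does so even after its class has stopped in $U_0$.
- Every bonus arrival probes all reserved vertices that are still unmatched. It also probes an unmatched vertex of $U_j^+$ for each reserved $j$, and of $U_j^-$ for every other $j$.

These probes are feasible. Each satellite receives total intensity $q_0n$, and we stop probing it after $\lfloor q_0n\rfloor$ such matches. The probability that some arrival has two active edges tends to zero as $\Lambda\to\infty$. So each satellite earns $M(\Omega-o(1))$.

The bonus type matches a given reserved vertex with probability tending to $1-e^{-\delta}$, and so earns $\varepsilon-o(1)$ from it. Match the remaining reserved vertices to their private arrivals. As $\omega\le P(1)$, these matches replace the deleted classes at a loss of $O(\varphi^2)n$. Hence
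$$\mathrm{OPT}/n\ge(1+2M)\Omega+\varepsilon\varphi-O(\varphi^2)-o(1),\tag{6.3}$$
where the implied constant does not depend on $M$.

### 6.3 The Online Bound

Let $y$ and $y_j^\pm$ be the unmatched fractions of $U_0$ and $U_j^\pm$. Put $d_j=y_j^+-y_j^-$, $a_j=\mathbf 1[j\in A]$ and $\chi=\mathbf 1[t\in J_1]$. Fix a continuously differentiable $\zeta(t)$ with $0\le2q_0\zeta\le\varepsilon$, with $2q_0\zeta=\varepsilon$ on $J_0$, and with $\zeta=0$ outside $J_1$. We apply Lemma 5.1 to
$$\Psi=nP(t)\,y+\sum_{j\in U_0}\Big[MP(t)(y_j^++y_j^-)+\zeta(t)\,a_jd_j\Big].$$
A central vertex has price $P+\zeta d_j$. A vertex of $U_j^\pm$ has price $(MP\pm\zeta a_j)/n$. For large $M$ and $t\in J_1$, every satellite weight exceeds its price.

Below, $C$ denotes a constant that may depend on $\varphi$ but not on $M$, $\delta$ or $n$. Call an error **controlled** if it is at most $C\chi\sum_j|d_j|$. There are three such errors.

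- The total intensity at a central vertex is at most $C$. So replacing the central prices by $P$ causes a controlled error.
- The classes of $U_j^\pm$ are served at total rate at most $n\sum_q\delta\min\{1,y_j^\pm/q\}$. In the resulting bounds on their gains, the price shifts $\pm\zeta a_j/n$ contribute $\zeta a_j\sum_q\delta\,(\min\{1,y_j^-/q\}-\min\{1,y_j^+/q\})$. Summed over $j$, this is controlled.
- The term $\zeta'\sum_ja_jd_j$ in $\partial_t\Psi$ is controlled.

We now bound the gains using the central price $P$.

**Private types.** Their total gain is $n\varphi y(P(1)-P(t))$. Since $\min\{1,y/q\}\ge y$, this exceeds the part of $nH(t,y)$ coming from $q\in[1-\varphi,1]$ by at most $n\varphi\,(P(1)-\omega(1-\varphi))$. By continuity of $\omega$, the excess is $n\cdot o(\varphi)$ as $\varphi\to0$.

**Linked types.** Let $b$ be linked, let $\ell_b$ be its patience in $U_0$, and let $g_b$ be its gain from one unmatched central vertex. For each $j$, serving $U_j^-$ contributes at most $\beta_b(M(\omega_0-P)^++\zeta a_j)$. Serving $U_j^+$ instead lowers this bound by $2\beta_b\zeta a_j$, but permits a probe of $j$. So the gain of $b$ is at most
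$$n\beta_bM(\omega_0-P)^++n\beta_b\zeta y+\min\{ny,\ell_b\}\,(g_b-2\beta_b\zeta)^+.\tag{6.4}$$
The $\beta_b$ sum to $2q_0$. Hence the first terms of (6.4) supply exactly the flexible terms of $MH(t,y_j^\pm)$ for all $2n$ satellites. The second terms sum to $2nq_0\zeta y$.

For the bonus type, $g_b\le\varepsilon$. So its third term is at most $n\varphi\varepsilon\,\mathbf 1[t\notin J_0]$.

For a linked class and $t\in J_1$, we have $g_b\ge\delta/20\ge\varepsilon/L_1\ge2\beta_b\zeta$, by (6.2) and for small $\delta$. So the third terms of the linked classes sum to at most their bounds from Section 5, minus $2nq_0\zeta\min\{y,q_1\}$. Together with the second terms, this leaves an excess of at most
$$n\chi\,\varepsilon\,(y-q_1)^+\le n\chi\,\varepsilon\,\frac{(y-S(t))^2}{4(q_1-S(0.65))}\le n\,G(t,y).$$
The last step uses (6.1) and (6.2).

**Summing up.** All other types are bounded as in Section 5. Apply (5.1) to every group. In the central group, the term $-nG(t,y)$ cancels the excess just found. So the total gain minus $\partial_t\Psi$ is at most
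$$n\Big[(1+2M)K(t)+\varepsilon\varphi\,\mathbf 1[t\notin J_0]+o(\varphi)+o(1)\Big]+\sum_j\Big[C\chi|d_j|-MG(t,y_j^+)-MG(t,y_j^-)\Big].$$
By (6.1), each term of the last sum is at most $\chi(C|d_j|-Mc\,d_j^2/2)\le C^2/(2cM)$. Since $J_0$ has length $1/2$, Lemma 5.1 and (5.2) show that every online algorithm has value $\mathrm{ALG}$ with
$$\mathrm{ALG}/n\le\alpha(1+2M)\Omega+\frac{\varepsilon\varphi}2+o(\varphi)+\frac{C^2}{2cM}+o(1).$$
Comparing with (6.3),
$$\frac{\alpha\,\mathrm{OPT}-\mathrm{ALG}}n\ge\Big(\alpha-\frac12\Big)\varepsilon\varphi-o(\varphi)-\frac{C^2}{2cM}-o(1).$$
Choose $\varphi$, $M$, $\delta$, $n$ and $\Lambda$ in this order to make the right side positive. This proves Theorem 2.4. ∎

## 7 The Non-committal Benchmark

We use a vertex for which an early success frees probes for more valuable edges. The same principle underlies lower bounds on adaptivity gaps, such as the one in [6].

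Fix $z\in(0,1)$ and $\ell>m$, where $m=\ln(1/z)$. Put $c_0=1-z-zm$ and $c_1=z\ell$, and define
$$\psi(x)=\begin{cases}c_0+c_1-1+e^{-x},&0\le x\le m,\\ z(\ell-x),&m\le x\le\ell.\end{cases}$$
This function is decreasing and $1$-Lipschitz, and $\psi(\ell)=0$. We claim that
$$1-e^{-ax}+a\,\psi(x)\le c_0+c_1a\qquad(0\le a\le1,\ 0\le x\le\ell).\tag{7.1}$$
For $x\ge m$, this follows from the tangent bound $1-e^{-u}\le c_0+zu$. For $x\le m$, the left side minus the right side is concave in $a$ and vanishes at $a=1$. Its derivative there is $(1+x)e^{-x}-(1+m)e^{-m}\ge0$, which proves the claim.

Let $s$ be large and put $x_i=i\ell/s$. A **gadget** is a vertex with edges $e_1,\dots,e_s,f_1,\dots,f_s$ to a uniformly random sequence of $2s$ distinct vertices, out of $n$ offline vertices.

- Edge $e_i$ has probability $1-e^{-\ell/s}$ and weight $n$.
- Edge $f_i$ has probability $s^{-2}$ and weight $ns^2(\psi(x_{i-1})-\psi(x_i))$.
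- The feasible sets are the subsets of $\{e_1,\dots,e_i,f_{i+1},\dots,f_s\}$, for $0\le i\le s$.

In this section, $o(1)$ refers to $n\to\infty$ followed by $s\to\infty$.

**Lemma 7.1.** Without commitment, a gadget with all neighbours free earns at least $n(\Xi-o(1))$, where
$$\Xi=c_0+c_1+\tfrac12(1-z^2)-(1-z)e^{-\ell}.$$
With commitment, if a fraction $a$ of the offline vertices is free before the gadget is drawn, it earns at most $n(c_0+c_1a+o(1))$, uniformly in $a$.

*Proof.* Without commitment, probe $e_1,e_2,\dots$ until some $e_i$ is active. Then probe $f_{i+1},\dots,f_s$, and keep the heaviest active edge. The probability that any $f$-edge is active is at most $1/s$. So the value divided by $n$ is at least $1-e^{-\ell}+\int_0^\ell\psi(x)e^{-x}dx-o(1)$. Evaluating the integral gives $\Xi-o(1)$.

With commitment, any probe whose edge would be discarded can be replaced by a private coin. So every strategy is a mixture of strategies that probe a fixed feasible sequence of edges to free vertices and accept the first active one. The value divided by $n$ is therefore at most
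$$\max_i\Big\{1-\exp\Big(-\frac\ell s\sum_{k\le i}\mathbf 1[e_k\text{ free}]\Big)+\sum_{k>i}\mathbf 1[f_k\text{ free}]\big(\psi(x_{k-1})-\psi(x_k)\big)\Big\}.$$
Up to total variation distance $O(s^2/n)$, the indicators are independent with mean $a$. All their coefficients are at most $\ell/s$. By Kolmogorov's maximal inequality, replacing the indicators by $a$ changes the expected maximum by $O(s^{-1/2})$. Now apply (7.1). ∎

*Proof of Theorem 2.5.* For adversarial order, each offline vertex first receives a private arrival with a certain edge of weight $c_1$. One gadget arrives last. An algorithm that leaves a fraction $a$ free earns at most
$$n\big(c_1(1-a)+c_0+c_1a+o(1)\big)=n(c_0+c_1+o(1)).$$
The non-committal benchmark serves the gadget first and loses at most one private match. It earns at least $n(c_1+\Xi-o(1))$. For $z=1/2$ and $\ell=2$, we have $c_1=1$, $c_0\approx0.15343$ and $\Xi\approx1.46076$. The ratio tends to approximately $0.46873<0.469$.

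For Poisson arrivals, let gadgets arrive at total rate $1$. Add a type of rate $n$ with certain edges of weight $0.63\,c_1$ to all offline vertices. Repeat the proof of Lemma 5.1 with $\Psi=c_1t|A|$, using Lemma 7.1 for the gadgets. The drift is at most $n\big(c_1(0.63-t)^++c_0+o(1)\big)$. So every online algorithm earns at most
$$n\big(c_0+c_1+0.63^2c_1/2+o(1)\big).$$
Two gadgets share a neighbour with vanishing probability. The benchmark serves the gadgets and then fills all but $o(n)$ of the remaining vertices, earning at least $n(\Xi+0.63\,c_1-o(1))$. For $z=1/4$ and $\ell=\ln12$, we have $c_0\approx0.403426$, $c_1\approx0.621227$ and $\Xi\approx1.430903$. The ratio tends to approximately $1.147935/1.822276<0.63$. ∎

## 8 Conclusion and open problems

For edge weights and i.i.d. arrivals we have shown
$$c_{\rm dc}<\alpha<c_{\rm cl}\qquad\text{and}\qquad c_{\rm pat}\le\alpha.$$
Probing is thus strictly harder than classical matching, and $\alpha$ is the optimal ratio neither for the classical problem nor for downward-closed constraints.

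We have not determined any of the three ratios. In particular, is $c_{\rm pat}=\alpha$? The construction of Section 6 uses two matroids, and we do not know how to carry it out with one. Our separation is also specific to i.i.d. arrivals. The optimal ratio for non-identical distributions in random order, also asked for in [3], remains open both with and without probing. Finally, the gadget of Section 7 does not have a patience constraint. We do not know whether $1/2$ and $1-1/e$ are attainable against the non-committal benchmark under patience constraints alone.
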